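\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Prob}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\Expect}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\F}{\mathcal{F}}
\newcommand{\sd}{\operatorname{sd}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Un-coupling is not enough:\\ escape and collapse of the Adaptive Metropolis algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adaptive MCMC is commonly justified by un-coupling: the adaptive chain agrees for a long time with a chain that has stopped adapting. For the best-known example, the Adaptive Metropolis algorithm, convergence has been proved only under extra conditions, and one might hope that finite variance and smoothness of the target would suffice. We show that they do not. For every $d\ge2$ and $p<d(d+2)/2$ there is a density on $\R^d$, with finite $p$th moment and with all derivatives of its logarithm bounded, for which the algorithm escapes to infinity with positive probability from every starting point. For $d\ge3$ the same happens for a smooth positive density with stretched-exponential tails. If the usual lower bound on the covariance is omitted, the covariance can collapse to zero, even for a continuous target of compact support.
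\end{abstract}

\noindent\textsc{Adaptive MCMC; Adaptive Metropolis; containment; covariance collapse; diminishing adaptation; transience; un-coupling.}

\section{Introduction}

An adaptive Markov chain Monte Carlo (MCMC) algorithm tunes its transition kernel as it runs, using its own past output. Each kernel preserves the target distribution, but the process is no longer Markov and its convergence needs proof. A standard proof goes by \emph{un-coupling} (Roberts and Rosenthal, 2007). If adaptation is slow, the adaptive chain can be made to agree for a long time with a chain whose kernel has been frozen, and the frozen chain converges. V\"ollering (2016) and Ernst, Kendall, Roberts and Rosenthal (2019) determined how long two processes can be made to agree, and the latter name adaptive MCMC as one of their motivations. The argument also needs \emph{containment}: the frozen chains must not converge ever more slowly as the algorithm runs. This is hard to check, and it is natural to hope that the algorithms in actual use satisfy it automatically.

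The test case is the Adaptive Metropolis (AM) algorithm of Haario, Saksman and Tamminen (2001). It is a random-walk Metropolis algorithm whose proposal covariance is a multiple of the empirical covariance of the past plus $\eps I$. Its authors proved a strong law of large numbers for $\eps>0$ and bounded targets of bounded support. Saksman and Vihola (2010) treated targets with super-exponential tails and regular contours. Other results constrain or modify the algorithm (Andrieu and Moulines, 2006; Atchad\'e and Fort, 2010; Bai, Roberts and Rosenthal, 2011), or assume that the chain is suitably bounded (Chotard, 2026). Vihola (2011) asked whether the covariance can collapse when $\eps=0$. He showed that it cannot in one dimension if the log-density is uniformly continuous, and expressed the belief that the algorithm is stable much more generally. To our knowledge, no target of finite variance has been known for which AM fails.

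We construct such targets. In each of the following statements the failure has positive probability for every starting point, initial covariance and scale factor.
\begin{itemize}
\item For $d\ge2$ and $p<d(d+2)/2$, AM can escape to infinity on a target with finite $p$th moment whose log-density has bounded derivatives of all orders (Theorem~\ref{thm:regular}). So finite variance does not suffice even in the plane, and no fixed number of moments suffices in all dimensions.
\item For $d\ge3$, AM can escape on a smooth positive target with stretched-exponential tails, which has moments of all orders (Theorem~\ref{thm:light}).
\item For $d\ge3$ and $\eps=0$, the covariance can collapse to zero on a continuous target of compact support (Theorem~\ref{thm:collapse}). So $\eps>0$ cannot be dropped from the theorem of Haario, Saksman and Tamminen.
\end{itemize}

Adaptive algorithms that fail despite diminishing adaptation are known (Roberts and Rosenthal, 2007; Bai, Roberts and Rosenthal, 2011). The closest precedent is the adaptive Gibbs sampler of {\L}atuszy\'nski, Roberts and Rosenthal (2013), which climbs a staircase to infinity with positive probability, and we borrow that picture. In those examples the adaptation rule is designed to cause the failure. Here the rule is the standard one, and only the target is ours to choose.

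\section{Un-coupling and adaptive MCMC}

\subsection{The Adaptive Metropolis algorithm}

Let $\pi$ be a density on $\R^d$. Its normalization plays no part below. Fix $\eps\ge0$, a scale factor $\sigma>0$, a point $X_1$ with $\pi(X_1)>0$, and a non-negative definite matrix $A_0$, which is positive definite if $\eps=0$. We call $(\sigma,X_1,A_0)$ the \emph{initial data}. Given $X_1,\dots,X_k$, with mean $\mu_k$, put
\[
A_k=A_0+\sum_{i=1}^k(X_i-\mu_k)(X_i-\mu_k)^\top,\qquad \Gamma_k=\frac{A_k}{k}+\eps I .
\]
The algorithm proposes $Y\sim N(X_k,\sigma^2\Gamma_k)$. It sets $X_{k+1}=Y$ with probability $1\wedge\pi(Y)/\pi(X_k)$, and otherwise sets $X_{k+1}=X_k$. If $\Gamma_k$ is replaced by any fixed positive definite matrix, the resulting Markov chain converges to $\pi$, whatever the density (Tierney, 1994).

Write $\F_k$ for the natural filtration, $q_\Gamma$ for the $N(0,\sigma^2\Gamma)$ density, $|F|$ for the volume of a set and $\pi(F)$ for its mass. The symbol $\preceq$ denotes the usual order on symmetric matrices. The height of the proposal density is a constant multiple of
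\[
\omega_k=(\det\Gamma_k)^{-1/2}.
\]

\subsection{Two elementary estimates}

Call a set $F$ \emph{near} at time $k$ if $(y-X_k)^\top\Gamma_k^{-1}(y-X_k)\le1$ for all $y\in F$.

\begin{lem}\label{lem:jump}
If $X_k\notin F$, then
\[
\Prob{X_{k+1}\in F\mid\F_k}\;\le\; C\,\omega_k\min\{|F|,\ \pi(F)/\pi(X_k)\}.
\]
If $F$ is near and $\pi$ is constant on $F$, the reverse inequality holds with a constant $c>0$ in place of $C$. The constants depend only on $d$ and $\sigma$.
\end{lem}

\begin{proof}
The probability equals $\int_Fq_{\Gamma_k}(y-X_k)\,(1\wedge\pi(y)/\pi(X_k))\,dy$. The first factor is at most $C\omega_k$ everywhere, and at least $c\omega_k$ on a near set.
\end{proof}

The second estimate is the usual un-coupling bound. It comes from the greedy coupling described by Ernst et al.\ (2019).

\begin{lem}\label{lem:greedy}
Let $(U_i)$ be an adapted process on a finite set, and let $\hat P$ be a transition matrix on that set. Suppose that for each $i<r$ the conditional law of $U_{i+1}$ given the past is within $\eta$ of $\hat P(U_i,\cdot)$ in total variation. Then the law of $U_r$ given the past at time $0$ is within $r\eta$ of $\hat P^r(U_0,\cdot)$.
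\end{lem}

\begin{proof}
Couple $U$ maximally, one step at a time, with a $\hat P$-chain started at $U_0$. Each step separates them with probability at most $\eta$.
\end{proof}

\subsection{How adaptation can defeat reversibility}

This subsection is an informal guide and is not used in the proofs. A reversible chain that leaves a small heavy cube for a lighter region comes back much sooner than it left. AM can avoid coming back by combining two effects.

First, suppose the lighter region is a long thin trail. Crossing it inflates the covariance along the trail. This dilutes the proposal density, so that the small cube becomes hard to hit. Second, while the chain waits in one place its covariance shrinks like $1/k$. The cube it came from then slips into the far tail of the Gaussian proposal, where it is out of reach.

Our target is a staircase of cubes and trails, with the trails pointing along the coordinate axes in rotation. Each direction is inflated once and then shrinks while the others take their turns. The chain passes from each cube to a lighter one, and by the time it could have returned it can no longer reach the way back.

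\section{Escape for step-function targets}\label{sec:step}

\subsection{The staircase}

Let $d\ge2$ and $\nu=1+d/2$. The construction depends on real numbers $\kappa\ge0$ and $\beta\ge-2$ and on integers $a,b\ge2$. Put $N=a+b$ and $\theta=\nu a-b/2-2\nu-3$. We assume that
\begin{align}
\nu b&\;\ge\;(1-d\kappa)N+\nu+1,\label{c1}\\
\nu a&\;\ge\;\nu b+b/2+\nu+3,\label{c2}\\
\theta&\;\ge\;1+\max\{0,(1-d\kappa)N\}.\label{c3}
\end{align}

The staircase is built in stages indexed by $j$. Stage $j$ uses three large integers,
\[
J=j^2,\qquad g=J^{4d+8},\qquad \ell=g^{\lceil dN(\kappa+1)\rceil}.
\]
Shifting $j$ by a bounded amount changes each of them by a bounded factor, so we omit their index. Define times, lengths and a reference volume by $s_1=1$ and
\begin{gather*}
s_{j+1}=g^Ns_j,\qquad t_j=g^bs_j,\qquad L_j=j^\beta s_j^\kappa,\qquad w_j=L_j/\ell,\\
Q_j=L_j\sqrt{s_j},\qquad v_j=s_j^{-\nu}\,Q_jQ_{j-1}\cdots Q_{j-d+1}.
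\end{gather*}
\emph{We assume throughout that either $\eps=0$ or $\inf_jw_j>0$.} Constants $c,C$, those implied by $\asymp$, and the meaning of ``large $j$'' may depend on the parameters, on $\eps$ and on the initial data. We write $j^{O(1)}$ for a quantity lying between $j^{-C}$ and $j^C$. Directly from the definitions,
\begin{gather}
\log s_j\asymp j\log j,\qquad \frac{Q_j}{Q_{j-1}}\asymp g^{N(\kappa+1/2)},\qquad \frac{v_{j-1}}{v_j}\asymp g^{(1-d\kappa)N},\qquad v_j=j^{O(1)}\frac{L_j^d}{s_j},\label{scales}\\
w_j\sqrt{s_{j+1}}\;\le\; Cg^{-1}Q_{j-d}.\label{small}
\end{gather}

Let $e_j$ run cyclically through the $d$ coordinate vectors. Fix a large $j_0$, depending only on $d,\kappa,\beta,a,b$, and put $z_{j_0}=0$. For $j\ge j_0$ place the following cubes.
\begin{itemize}
\item The \emph{hub} $H_j$ is centred at $z_j$.
\item The \emph{trail} $T_j$ is the union of $\ell$ cubes, called \emph{beads}, centred at $z_j+iw_je_j$ for $1\le i\le\ell$.
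\item The \emph{relay} $R_j$ is centred at $z_j+L_je_j+\lambda_j'e_{j-1}$, where $\lambda_j'=g^{-1/4}Q_{j-1}/\sqrt{s_j}$.
\item The next centre $z_{j+1}$ is that of $R_j$ plus $\lambda_j''e_j$, where $\lambda_j''=g^{-1/4}Q_j/\sqrt{t_j}$.
\end{itemize}
We order these sets as $H_{j_0},T_{j_0},R_{j_0},H_{j_0+1},\dots$. Every coordinate of the centres is non-decreasing in this order. The cubes \emph{of stage $j$} are those of $T_j$, $R_j$ and $H_{j+1}$.

The target $\pi_0$ is constant on each cube and zero elsewhere. Give $H_{j_0}$ any positive mass and a volume as in the last row below (with $j=j_0-1$). Writing $p_j=\pi_0(H_j)$, continue as follows.
\[
\begin{array}{l|l|l}
\text{cube}&\text{volume}&\text{mass}\\\hline
\text{first and last beads of }T_j&\ell^{12}v_j&f_j=g^{-\nu a}p_j\\
\text{other beads of }T_j&\ell^{12}v_j&f_j/\ell\\
R_j&g^{b/2+1}v_j&g^{b/2+\nu+2}f_j\\
H_{j+1}&g^{-\nu b}v_j&p_{j+1}=g^{\nu+1}\pi_0(R_j)
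\end{array}
\]
By \eqref{scales}, cubes of stage $j$ have diameter at most $e^{-j}w_j$. By \eqref{small}, $\lambda_j',\lambda_j''\ge w_j$. Hence the cubes are disjoint. We have $\pi_0(T_j)\le3f_j$ and $p_{j+1}=g^{-\theta}p_j$, so the total mass is finite. Condition \eqref{c1} gives
\begin{equation}\label{hub}
|H_j|\;\le\; Cg^{-\nu-1}v_j .
\end{equation}
The density is higher on $H_{j+1}$ than on $R_j$, and higher on $R_j$ and on $H_j$ than on $T_j$. By \eqref{c3}, the density on $H_{j+1}$ is at most $C/g$ times that on $H_j$. Therefore
\begin{equation}\label{height}
e^{-Cj\log j}\;\le\;\pi_0\;\le\; Ce^{-j}\qquad\text{on the cubes of stage }j .
\end{equation}

\begin{defn}
Let $\tau_j,\tau_j',\tau_j''$ be the first times at which the chain is in $T_j$, $R_j$ and $H_{j+1}$, not counting time $1$. A path is \emph{on schedule} if from time $2$ onwards it passes through $H_{j_0},T_{j_0},R_{j_0},\dots$ in order, without leaving their union, skipping a set or returning to one, and if for every $j$
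\[
s_j/J\le\tau_j\le Js_j,\qquad \tau_j'\le\tau_j+g^{-b-1}s_j,\qquad t_j/J\le\tau_j''\le Jt_j .
\]
A finite path is on schedule if it is an initial segment of such a path. The times $\tau_j\le k<\tau_{j+1}$ make up \emph{stage $j$}.
\end{defn}

We shall show that, once on schedule, the chain completes stage $j$ with probability at least $1-C/j^2$.

\subsection{The covariance along the schedule}

The schedule determines $\Gamma_k$ up to constant factors, except while the chain is on a trail. Put $\hat Q_i=L_i\sqrt{\tau_i}$, so that $J^{-1/2}Q_i\le\hat Q_i\le J^{1/2}Q_i$. In stage $j$, let $V(n)$ be the diagonal matrix with entries
\[
\hat Q_i^2\ \text{ in direction }e_i\quad(j-d<i<j),\qquad\quad \hat Q_{j-d}^2+L_j^2\min\{n,\tau_j\}\ \text{ in direction }e_j .
\]

\begin{lem}\label{lem:cov}
Let $j$ be large and let the path be on schedule at a time $k$ of stage $j$. Let $n_k=k-\tau_j+1$, and let $n_k'$ be the number of times up to $k$ spent in $R_j$. Then
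\[
c\,V(n_k')\;\preceq\; k\Gamma_k\;\preceq\; C\,V(n_k).
\]
\end{lem}

\begin{proof}
\emph{Upper bound.} For a real sequence of length $k$, let $\|\cdot\|$ be its Euclidean distance from the constant sequences. This is a seminorm, and the diagonal entries of $A_k-A_0$ are the squared seminorms of the coordinate sequences of the path. Replace each point by the centre of its cube, and write each coordinate sequence as a sum of the displacements made along the staircase. Stage $i\le j$ contributes three terms.
\begin{itemize}
\item The trail contributes, in direction $e_i$, a sequence with values in $[0,L_i]$ which is $0$ before $\tau_i$ and $L_i$ after $2\tau_i$. Its seminorm is at most $L_i\min\{k-\tau_i+1,2\tau_i\}^{1/2}$.
\item The move to $R_i$ contributes at most $\lambda_i'\sqrt{2\tau_i}\le\hat Q_{i-1}$ in direction $e_{i-1}$.
\item The move to $H_{i+1}$ contributes at most $\lambda_i''\sqrt{Jt_i}\le\hat Q_i$ in direction $e_i$. For $i=j$ this term is present only when $n_k\ge\tau_j$.
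\end{itemize}
By \eqref{small}, replacing points by centres in stage $i$ costs at most $w_i\sqrt{CJs_{i+1}}\le\hat Q_{i-d}$ in each direction. Likewise $k\eps\le\hat Q_{j-d}^2$. The matrix $A_0$, the point $X_1$ and any fixed number of early stages contribute $O(1)$. Since $\hat Q_i/\hat Q_{i-1}\to\infty$, the sum in each direction is dominated by its last terms. So the diagonal of $k\Gamma_k$ is at most $CV(n_k)$. Finally, a non-negative definite matrix is at most $d$ times its diagonal part.

\emph{Lower bound.} If two disjoint groups of points of the path have sizes $n,n'$ and means $x,x'$, then
\[
A_k\;\succeq\;\frac{nn'}{n+n'}(x-x')(x-x')^\top .
\]
For $j-d\le i\le j$, take as the first group the points in $H_i$, of which there are at least $\tau_i/2$. Take as the second group $m_i$ points in $R_i$, where $m_i=\tau_i$ for $i<j$ and $m_j=\min\{n_k',\tau_j\}$. This gives $A_k\succeq\frac13y_iy_i^\top$, with
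\[
y_i=\sqrt{m_i}\,\big(L_ie_i+\lambda_i'e_{i-1}+O(w_i)\big).
\]
Write $V=V(n_k')$. The entry of $V$ in direction $e_{i-1}$ is at least $\hat Q_{i-1}^2$, and every diagonal entry is at least $\hat Q_{j-d}^2$. So the second and third terms of $y_i$ contribute $O(Jg^{-1/4})=o(1)$ to $V^{-1/2}y_i$. Thus $V^{-1/2}y_i=e_i+o(1)$ for $j-d<i<j$. For one of $i=j-d$ and $i=j$ we have $V^{-1/2}y_i=\alpha e_j+o(1)$ with $2^{-1/2}\le\alpha\le1$. Averaging the corresponding $d$ inequalities gives $V^{-1/2}A_kV^{-1/2}\succeq cI$.
\end{proof}

We record what is needed about $\Gamma_k$, always for paths on schedule in a large stage $j$. By \eqref{small},
\begin{equation}\label{floor}
\Gamma_k\;\succeq\; Jw_j^2I .
\end{equation}
While the chain is in $T_j$, the entry of $V(n_k)$ in direction $e_j$ is at most $Cg^{-b-1}Q_j^2$, and $s_j/J\le k\le2Js_j$. Hence
\begin{equation}\label{omtrail}
1\;\le\; cJ^{-d}g^{(b+1)/2}\;\le\; s_jv_j\,\omega_k\;\le\;\ell\qquad(\tau_j\le k<\tau_j').
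\end{equation}
For $k\ge3\tau_j$ we have $n_k'\ge\tau_j$, so $\omega_k$ is within a factor $CJ^{d/2}$ of $k^{d/2}/(s_j^\nu v_j)$. For $\tau_j'\le k<3\tau_j$, the entry of $V(n_k')$ in direction $e_j$ is at least $cL_j^2n_k'$. Summing $(n_k')^{-1/2}$ shows that these times contribute at most $CJ^d/v_j$ to $\sum\omega_k$. Therefore, for $x\ge g$,
\begin{equation}\label{omsum}
\sum_{\tau_j'\le k\le xs_j}\omega_k\;\le\;\frac{CJ^{d/2}x^\nu}{v_j},\qquad\quad
\sum_{xs_j/2\le k<xs_j}\omega_k\;\ge\;\frac{cJ^{-d/2}x^\nu}{v_j}.
\end{equation}
The first sum is over times at which the path is on schedule in stage $j$. The second bound holds if this is so throughout its range.

Next we identify the cubes that are out of reach. Let $\sd_i=(e_i^\top\Gamma_ke_i)^{1/2}$. The \emph{window} at time $k$ is the box of points $y$ with $|e_i\cdot(y-X_k)|\le j\sd_i$ for all $i$. A cube is \emph{hidden} if, for some $i$, all its points $y$ satisfy $|e_i\cdot(y-X_k)|\ge2j\sd_i$. A proposal falls outside the window with probability at most $2de^{-j^2/(2\sigma^2)}$, and a stage lasts at most $e^{Cj\log j}$ steps. So the probability of proposing a hidden cube at some time in stage $j$ is at most $e^{-cj^2}$.

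\begin{lem}\label{lem:hidden}
On schedule in a large stage $j$, the following cubes are hidden:
\begin{enumerate}
\item[(a)] all cubes before $H_j$, at all times;
\item[(b)] all cubes after $T_{j+1}$, at all times;
\item[(c)] $H_{j+1}$ and the beads of $T_{j+1}$, while the chain is in $T_j$;
\item[(d)] $H_j$ and the beads of $T_j$, when $k\ge gs_j$;
\item[(e)] $R_j$, when $k\ge gt_j$.
\end{enumerate}
\end{lem}

\begin{proof}
The coordinates of the centres are monotone. So in each case the centres concerned are separated from the centre of the current cube by at least the gap shown below. The last column comes from Lemma~\ref{lem:cov}.
\[
\begin{array}{c|c|l|l}
&\text{direction}&\text{gap}&\text{bound on }\sd\\\hline
\text{(a)}&e_{j-1}&\lambda_{j-1}''\asymp g^{a/2-1/4}Q_{j-1}/\sqrt{s_j}&CJQ_{j-1}/\sqrt{s_j}\\
\text{(b)}&e_{j+1}&L_{j+1}\ge cL_j&CJg^{-N/2}L_j\\
\text{(c)}&e_j&\lambda_j''=g^{-b/2-1/4}L_j&CJ^{1/2}g^{-b/2-1/2}L_j\\
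\text{(d)}&e_{j-1}&\lambda_j'=g^{-1/4}Q_{j-1}/\sqrt{s_j}&CJ^{1/2}Q_{j-1}/\sqrt{gs_j}\\
\text{(e)}&e_j&\lambda_j''=g^{-1/4}Q_j/\sqrt{t_j}&CJ^{1/2}Q_j/\sqrt{gt_j}
\end{array}
\]
Each ratio of gap to bound is at least $cg^{1/4}/J$, which is far larger than $j$. The sizes of the cubes do not matter. For a stage $i$ with $|i-j|\le d+1$ they are negligible compared with $w_j$. A cube of any other stage $i$ lies beyond the gap by the length of a further trail, at least $i^{-C}L_i$, and this exceeds its diameter.
\end{proof}

\subsection{Crossing the trail}

On a trail the covariance changes a great deal, and we do not follow it. Whatever its value, the chain spends a fixed fraction of its time at the far end. It therefore finds the large cube $R_j$ before the small cube $H_j$.

\begin{proposition}\label{prop:trail}
Let $j$ be large. Given any path on schedule up to time $\tau_j$, the chain reaches $R_j$ on schedule with probability at least $1-C/J$.
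\end{proposition}

\begin{proof}
Let $\bar\zeta=\tau_j+\lfloor g^{-b-1}s_j\rfloor$ be the deadline. Let $\zeta$ be the first exit time from $T_j$, or $\bar\zeta$ if that is smaller. Let $B$ be the last bead and $r=\lceil\ell^{-9}s_j\rceil$. We claim that, whenever $\tau_j\le k<\zeta$ and $k+r<\bar\zeta$,
\begin{equation}\label{claim}
\Prob{k+r<\zeta,\ X_{k+r}\in B,\ \omega_{k+r}\ge\omega_k/2\;\middle|\;\F_k}\;\ge\;\tfrac14 .
\end{equation}

Let the beads have centres $x_1,\dots,x_\ell$ and masses $\rho_1,\dots,\rho_\ell$. Freeze the covariance at time $k$, and define a chain on $\{1,\dots,\ell\}$ by
\[
\hat P(i,i')=\ell^{12}v_j\,q_{\Gamma_k}(x_{i'}-x_i)\,\min\{1,\rho_{i'}/\rho_i\}\qquad(i'\ne i).
\]
Put $\vartheta=\ell^{12}v_j\omega_k$. By \eqref{omtrail}, $\ell^3\le r\vartheta\le2\ell^4$. Also $\ell\vartheta\le\ell^{14}/s_j$ is small, so $\hat P$ holds with probability at least $1/2$.

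The chain $\hat P$ is reversible for the normalized masses. These are all at least $1/(3\ell)$, and the last is at least $1/3$. By \eqref{floor}, the stationary flow between neighbouring beads is at least $c\vartheta/\ell$. Hence any function $h$ satisfies
\[
\operatorname{Var}(h)\;\le\;\ell\sum_i(h_{i+1}-h_i)^2\;\le\; C\ell^2\vartheta^{-1}\mathcal{E}(h),
\]
where $\mathcal E$ is the Dirichlet form of $\hat P$. So the spectral gap is at least $c\vartheta/\ell^2$. After $r$ steps from any state, the frozen chain is within $\sqrt{3\ell}\,e^{-c\ell}$ of equilibrium in total variation.

Now compare AM with $\hat P$. The path so far has diameter at most $CJL_j$, since $\beta\ge-2$. Each step on the trail therefore adds at most $CJ^2L_j^2I$ to $k\Gamma_k$, whereas $k\Gamma_k\succeq s_jw_j^2I$ by \eqref{floor}. So if the chain stays in $T_j$ from time $k$ to a time $k'\le k+r$, then
\[
\big\|\Gamma_k^{-1/2}\Gamma_{k'}\Gamma_k^{-1/2}-I\big\|\;\le\; Cr\ell^3/s_j\;\le\; C\ell^{-6}.
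\]
In particular $\omega_{k'}\ge\omega_k/2$.

The Gaussian density has bounded derivatives, with respect to both its argument and its covariance, when the covariance is close to $I$. The beads have diameter at most $e^{-j}w_j$. Hence each bead-to-bead probability of AM differs from the corresponding entry of $\hat P$ by at most $C\vartheta\ell^{-6}$. By Lemmas~\ref{lem:jump} and~\ref{lem:hidden}, the probability of leaving $T_j$ in one step is at most
\[
C\omega_k(|H_j|+|R_j|)+e^{-cj^2}\;\le\; C\vartheta\ell^{-11}.
\]
Apply Lemma~\ref{lem:greedy} to the index of the current bead, with an extra absorbing state for exit from $T_j$. Here $\eta=C\vartheta\ell^{-5}$, so $r\eta\le C/\ell$. This proves \eqref{claim}.

Put $Z=|R_j|\sum_{\tau_j\le k<\zeta}\omega_k$. In the rest of the proof we condition on $\F_{\tau_j}$. By \eqref{claim},
\[
\Expect{Z}\;\le\;8\,\Expect{|R_j|\sum_{\tau_j\le k<\zeta}\omega_k\mathbf 1\{X_k\in B\}}+r|R_j|\frac{\ell}{s_jv_j}.
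\]
The last term is $o(1)$. When $X_k\in B$ the relay is near, since $\lambda_j'=g^{-1/4}Q_{j-1}/\sqrt{s_j}$ while $V(0)/k$ has entry at least $cQ_{j-1}^2/(J^2s_j)$ in direction $e_{j-1}$. The relay has higher density than $B$, so the chain then jumps to it with probability at least $c|R_j|\omega_k$. This can happen at most once up to time $\zeta$. It follows that $\Expect Z\le C$.

By Lemma~\ref{lem:jump} and \eqref{hub}, the chain exits to $H_j$ with probability at most $C\,\Expect{Z}|H_j|/|R_j|\le C/g$. If it is still in $T_j$ at the deadline, then \eqref{omtrail} gives $Z\ge cJ^{-d}g^{1/2}\ge J$. This has probability at most $C/J$. All other cubes apart from $R_j$ are hidden.
\end{proof}

\subsection{Completing a stage}

\begin{proposition}\label{prop:stage}
Let $j$ be large. Given any path on schedule up to time $\tau_j$, the chain remains on schedule up to time $\tau_{j+1}$ with probability at least $1-C/j^2$.
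\end{proposition}

\begin{proof}
By Proposition~\ref{prop:trail} we may start at time $\tau_j'$. The chain can leave the schedule by a wrong or early jump, or by missing a deadline.

Apart from jumps to hidden cubes, Lemma~\ref{lem:hidden} leaves only the wrong or early jumps in the table below. By Lemma~\ref{lem:jump}, each has probability at most $C\omega_kv_j$ times the listed rate at step $k$. The first row uses \eqref{hub} and the second uses \eqref{c2}. The last column bounds the total probability, up to a constant, by the first part of \eqref{omsum}.
\[
\begin{array}{l|l|l|l}
\text{jump}&\text{rate}&\text{relevant until}&\text{total}\\\hline
R_j\to H_j\cup T_j&g^{-\nu-1}&gs_j&J^{d/2}/g\\
R_j\to T_{j+1}&g^{-\nu b-1}&Jt_j=Jg^bs_j&J^{d+1}/g\\
R_j\to H_{j+1}\text{ (early)}&g^{-\nu b}&t_j/J=g^bs_j/J&1/J\\
H_{j+1}\to R_j&g^{-\nu b-\nu-1}&gt_j=g^{b+1}s_j&J^{d/2}/g\\
H_{j+1}\to T_{j+1}\text{ (early)}&g^{-\nu N}&s_{j+1}/J=g^Ns_j/J&1/J
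\end{array}
\]
Every total is at most $1/J$.

Suppose the chain is in $R_j$ at a time $k\in[Jt_j/2,Jt_j)$. The entry of $V(n_k')/k$ in direction $e_j$ is at least $Q_j^2/(J^2t_j)$, so $H_{j+1}$ is near. It has higher density than $R_j$, so the chain jumps to it with probability at least $c\omega_kg^{-\nu b}v_j$. By the second part of \eqref{omsum}, these probabilities sum to at least $cJ^{\nu-d/2}=cJ$. So the deadline for $\tau_j''$ is missed with probability at most $e^{-cJ}$.

Suppose finally that the chain is in $H_{j+1}$ at a time $k\in[Js_{j+1}/2,Js_{j+1})$. The entry of $V(n_k')/k$ in direction $e_{j+1}$ is at least $cQ_{j+1-d}^2/(J^2s_{j+1})$. By \eqref{small} for the index $j+1$, the first bead of $T_{j+1}$ is near. The chain jumps to it with probability at least
\[
c\,\omega_kf_{j+1}|H_{j+1}|/p_{j+1}\;\ge\; c\,\omega_kg^{-\nu N}v_j .
\]
These probabilities again sum to at least $cJ$, so the deadline for $\tau_{j+1}$ is missed with probability at most $e^{-cJ}$.
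\end{proof}

\begin{thm}\label{thm:step}
For all initial data, AM with target $\pi_0$ stays on schedule forever with positive probability.
\end{thm}

\begin{proof}
From any history, the chain has positive probability of moving to any prescribed cube at the next step. So for each $j_1$ it stays on schedule up to time $\tau_{j_1}$ with positive probability. If $j_1$ is large, Proposition~\ref{prop:stage} shows that it then stays on schedule forever with conditional probability at least $\prod_{j\ge j_1}(1-C/j^2)>0$.
\end{proof}

\begin{rem}
On schedule, each step changes $\Gamma_k$ by a relative amount at most $j^{C}/k=k^{-1+o(1)}$. Thus adaptation diminishes at almost the fastest rate one could expect, and the chain can be kept equal to its frozen version for longer and longer. This does not help, because its waiting times in the hubs are comparable with the whole elapsed time.
\end{rem}

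\section{Escape for smooth targets}

\subsection{Un-coupling from the step-function target}

The cubes are so small that the chain makes only polynomially many moves (in $j$) during stage $j$. It is therefore unlikely to notice changes near their boundaries. Define the \emph{skirt} of a cube of stage $j$ to be the set of points within distance $e^{-j/2}v_j^{1/d}$ of its boundary. The skirt has volume at most $j^Ce^{-j/2}v_j$.

\begin{lem}\label{lem:smooth}
Let $\pi$ be a density which is positive on the cubes outside their skirts. Suppose that for all large $j$, and at every time of stage $j$ on a path that is on schedule,
\begin{equation}\label{close}
|\pi-\pi_0|\le e^{-cj^2}\quad\text{on the window, outside the skirts of the cubes that are not hidden.}
\end{equation}
Then, for all initial data, AM with target $\pi$ stays on schedule forever with positive probability.
\end{lem}

\begin{proof}
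Take a path on schedule up to time $\tau_j$ whose last point is outside the skirts. Continue it by AM for $\pi$ and by AM for $\pi_0$, using the same proposals and the same uniform variables for acceptance. We bound the probability that, while the two chains agree and are on schedule in stage $j$, one of three events occurs.

The first is that a proposal leaves the window. This has probability at most $e^{-cj^2}$ per step.

The second is that a proposal lands in the skirt of a cube that is not hidden. By Lemma~\ref{lem:hidden} there are at most $j^C$ such cubes, all of stages $j-1$, $j$ or $j+1$. The total probability is at most $j^Ce^{-j/2}v_j\sum\omega_k$. By \eqref{omtrail} and \eqref{omsum}, this is at most $j^{C'}e^{-j/2}$.

The third is that neither of these occurs, but the chains take different decisions. By \eqref{close} and the lower bound in \eqref{height}, the two acceptance probabilities then differ by at most $e^{-cj^2}$.

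The stage has at most $e^{Cj\log j}$ steps. Together with Proposition~\ref{prop:stage}, this shows that the chain for $\pi$ completes stage $j$ on schedule, ending outside the skirts, with probability at least $1-C/j^2$. Now argue as for Theorem~\ref{thm:step}.
\end{proof}

\subsection{Finite variance and a regular log-density}

If the staircase expands quickly enough, its cubes are wide in absolute terms and can be smoothed at unit scale.

\begin{thm}\label{thm:regular}
Let $d\ge2$ and $0<p<d(d+2)/2$. There is a smooth, bounded, strictly positive density $\pi$ on $\R^d$ such that $\int|x|^p\pi(x)\,dx<\infty$, all derivatives of $\log\pi$ of order at least one are bounded, and
\[
\Prob{|X_k|\to\infty}\;>\;0
\]
for every $\eps\ge0$ and all initial data.
\end{thm}

\begin{proof}
Since $p<d\nu$, we can choose $\kappa$ with $1/d<\kappa<\nu/p$. Take $\beta=0$ and $b=2$. Then \eqref{c1} holds and $w_j\to\infty$. As $a\to\infty$ we have $\theta/N\to\nu$. So for large $a$, conditions \eqref{c2} and \eqref{c3} hold and $\theta>\kappa pN$.

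The cubes of stage $j$ lie within $CL_j$ of the origin and have total mass at most $Cp_j$. Successive terms of $\sum p_jL_j^p$ have ratio $g^{\kappa pN-\theta}\to0$. Hence $\pi_0$ has a finite $p$th moment.

Let $\phi$ be the probability density proportional to $\exp(-\sqrt{1+|x|^2})$, and put $\pi=\pi_0*\phi$. This is smooth, bounded and positive, and has a finite $p$th moment. Every derivative of $\phi$ is bounded by a multiple of $\phi$. The same is therefore true of $\pi$, and so all derivatives of $\log\pi$ are bounded.

It remains to check \eqref{close}. By \eqref{scales}, $v_j=j^{O(1)}s_j^{d\kappa-1}$, so for large $j$ the skirts of the cubes that are not hidden have thickness greater than $j^2$. By \eqref{floor}, hidden cubes are at distance at least $jw_j>j^2$ from the window. Thus each point considered in \eqref{close} is at distance at least $j^2$ from the boundary of every cube. At such a point
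\[
|\pi-\pi_0|\;\le\;\sup\pi_0\int_{|z|\ge j^2}\phi(z)\,dz\;\le\; e^{-j^2/2}.
\]
Lemma~\ref{lem:smooth} applies, and every path on schedule tends to infinity.
\end{proof}

On the event of escape, the fraction of time spent in any bounded set tends to zero. So both the weak and the strong law of large numbers fail for bounded continuous functions. Also, with $\pi$ normalized,
\[
\liminf_k\|\mathcal L(X_k)-\pi\|_{\mathrm{TV}}\;\ge\;\Prob{|X_k|\to\infty}\;>\;0 .
\]

\subsection{Light tails}

If instead the staircase hardly expands, its cubes become narrow but the tails become light.

\begin{thm}\label{thm:light}
Let $d\ge3$. There are $\gamma>0$ and a smooth, strictly positive density $\pi$ on $\R^d$, with $\pi(x)\le Ce^{-|x|^\gamma}$, such that $\Prob{|X_k|\to\infty}>0$ for every $\eps\ge0$ and all initial data.
\end{thm}

\begin{proof}
Take $\kappa=0$, $a=4n$ and $b=3n$. Conditions \eqref{c1}--\eqref{c3} become
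\[
(3\nu-7)n\ge\nu+1,\qquad(\nu-\tfrac32)n\ge\nu+3,\qquad(4\nu-\tfrac{17}2)n\ge2\nu+4 .
\]
Since $\nu\ge5/2$, they hold for large $n$. Choose $\beta$ so that $w_j=j^2$.

On each cube, multiply $\pi_0$ by a smooth function with values in $[0,1]$ which vanishes near the boundary and equals $1$ outside the skirt. Call the result $\pi_1$. It is smooth, because each bounded set meets only finitely many cubes. The cubes of stage $j$ lie within $Cj^{\beta+1}$ of the origin. So \eqref{height} gives $\pi_1(x)\le Ce^{-|x|^\gamma}$ with $\gamma=1/(\beta+2)$.

By the proof of Lemma~\ref{lem:hidden}(a), every window of a large stage $j$ lies beyond the centre of $R_{j-1}$ in direction $e_{j-1}$. That coordinate of the centre tends to infinity with $j$. We can therefore choose a smooth positive function $\psi(x)\le e^{-|x|^2}$ which is at most $e^{-j^2}$ on the half-space beyond that centre, for every $j$. Then $\pi=\pi_1+\psi$ satisfies \eqref{close}, and Lemma~\ref{lem:smooth} applies.
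\end{proof}

\begin{rem}
Roberts and Rosenthal (2009) take $\eps=0$ and, with a fixed probability less than one, replace the proposal by $N(X_k,\sigma_0^2I)$. Theorem~\ref{thm:light} holds for this variant too. The adaptive jump probabilities are only multiplied by a constant. Since $w_j=j^2$, a fixed proposal leaves the window or reaches another cube with probability at most $e^{-cj^2}$. It lands in the skirt of the current cube with probability at most $j^Ce^{-j/2}v_j\le j^{C'}e^{-j/2}/s_j$. Both bounds are negligible when summed over a stage.
\end{rem}

\section{Collapse without the covariance lower bound}

When $\eps=0$ the algorithm has no preferred scale, and the staircase is allowed to contract.

\begin{thm}\label{thm:collapse}
Let $d\ge3$ and $\eps=0$.
\begin{enumerate}
\item[(i)] There is a continuous density of compact support such that, for all initial data, with positive probability $\Gamma_k\to0$ and $X_k$ converges to a point.
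\item[(ii)] There is a smooth, strictly positive density with $\pi(x)\le Ce^{-|x|^2}$ such that, for all initial data, with positive probability $\Gamma_k\to0$ and $|X_k|\to\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $\kappa,a,b$ and the cut-off density $\pi_1$ as in the proof of Theorem~\ref{thm:light}, but now with $\beta<0$. On schedule, Lemma~\ref{lem:cov} gives $\Gamma_k\preceq CL_j^2I=Cj^{2\beta}I$ in stage $j$. Hence $\Gamma_k\to0$.

For (i), take $\beta=-2$ and $\pi=\pi_1$. Since $\sum L_j<\infty$, the cubes converge to a point, and so does every path on schedule. By \eqref{height}, $\pi_1$ is continuous at that point. Condition \eqref{close} is immediate.

For (ii), take $\beta=-1$. The cubes now tend to infinity, and those of stage $j$ lie within $C\log j$ of the origin. So \eqref{height} gives $\pi_1(x)\le Ce^{-|x|^2}$. Add a positive function $\psi$ exactly as before. In both cases Lemma~\ref{lem:smooth} completes the proof.
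\end{proof}

\begin{rem}
All three theorems are insensitive to the usual variations in the definition of AM. These include an initial period without adaptation, the divisor $k-1$ in place of $k$, and the recursive covariance estimate with weights $1/k$ studied by Andrieu and Moulines (2006). The proofs use $\Gamma_k$ only through Lemma~\ref{lem:cov} and the bound on its change in one step, and these variations affect only the constants.
\end{rem}

\begin{rem}
From an arbitrary start, the probability of failure that we obtain is very small. It is at least $1-C/j$, however, once stage $j$ has been reached on schedule at a point outside the skirts. So in implementations that let the user supply an initial mean and covariance together with their weight, the probability of failure can be arbitrarily close to one.
\end{rem}

\section{Conclusion}

We have shown that the Adaptive Metropolis algorithm is not a valid sampler for all targets of finite variance, although each of its frozen kernels is valid and its adaptation diminishes quickly. A regular log-density does not rescue it without a number of moments that grows at least quadratically with the dimension. Smoothness together with moments of all orders does not rescue it either. Without the term $\eps I$, compact support is not enough. No improvement of the un-coupling bounds can therefore yield a general convergence theorem: some condition on the target, or some safeguard in the algorithm, is necessary.

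The targets are artificial, and we make no claim that such failures are likely in practice. The construction needs at least two dimensions, and leaves the case $d=1$ open. It also does not decide whether escape is possible with $\eps>0$ and exponential or Gaussian tails, or whether the exponent $d(d+2)/2$ in Theorem~\ref{thm:regular} can be increased.

\end{document}
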